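\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\RM}{\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Determinants on $S^n$ from one contour shift, and a short proof of
B\"ar--Schopka's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"ar and Schopka conjectured that the Dirac determinant of the round sphere
satisfies
\[
\lim_{n\to\infty}\det(D,S^n)=1.
\]
M{\o}ller's theorem confirms this, with an exponential rate and with
inequalities for the modulus and the phase that depend on $n$ mod $4$. We
derive the whole theorem in one page from the list of eigenvalues. A single
use of Cauchy's theorem, the same in all dimensions, expresses the phase and
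the logarithm of the modulus through integrals of positive functions. The
signs and the exact rate $2^{-n/2}n^{-1/2}$ are then read off.

As a supplement we apply the method to the Yamabe operator and to the
Laplacian, where it corrects the stated asymptotics in odd dimensions.
\end{abstract}

\section{Introduction}

Round spheres are among the few spaces on which the zeta determinants of
geometry \cite{RS} and of quantum field theory \cite{Ha} can be computed in
every dimension. For the Dirac operator this was done in \cite{Br} and
\cite{BS}, and the numerical values led B\"ar and Schopka to conjecture that
the determinant tends to $1$ as the dimension grows. M{\o}ller \cite{Mo}
proved this. He expands the zeta function in Riemann zeta functions,
differently for the two parities of $n$, applies the functional equation and
its derivative, and bounds the resulting sums by recursions for their
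coefficients.

Parts of his theorem have since become accessible through integral formulas.
The closest work to ours is Dowker's. Building on Candelas and Weinberg
\cite{CW}, he obtained quadratures for determinants on odd spheres by moving a
contour to the line on which $\sinh$ turns into $\cosh$ (\cite{Dow2}, and
\cite[Section 12]{Dow4} for spinors). He noted in \cite{Dow3} that such a
quadrature makes the limit $1$ evident in odd dimensions, and in \cite{Dow5}
he extended the method to $\zeta(0)$ in even dimensions. Aros and D\'iaz
\cite{AD} wrote the Dirac determinant as a value of Barnes' multiple gamma
function and gave an integral for the anomaly. Using dimensional
regularization, Giombi and Klebanov \cite{GK} gave a positive integral
interpolating between $\zeta'(0)$ for odd $n$ and $\zeta(0)$ for even $n$,
along with its large $n$ expansion. These positive integrals leave out
$\zeta'(0)$ for even $n$, that is, the modulus of the determinant on even
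spheres.

In Section \ref{sec:Dirac} we prove the full theorem. The choice of line is
Dowker's. We use it on the Mellin integral for $\zeta(s)$ with $s$ large,
where the integrand is continuous at the origin and no singularity has to be
avoided. The resulting identity is itself the analytic continuation, for both
parities at once. The other observation needed is that the remaining quantity,
$\zeta'(0)$ for even $n$, also has an integrand of one sign. No Riemann,
Barnes or Bessel functions enter, and there are no coefficients to estimate.

Sections \ref{sec:Laplace} and \ref{sec:rescaled} play no part in that proof.
They treat the scalar operators also considered in \cite{Mo}. We recover the
result for the Yamabe operator and the limit $0$ for the Laplacian on odd
spheres, but find a term $-\log\log n-\gamma$ that is missing from the
asymptotics given there. Throughout, $\gamma=-\Gamma'(1)>0$ is Euler's
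constant.

\section{Sphere determinants of the Dirac operator}
\label{sec:Dirac}

The only geometric input is the spectrum \cite{Ba}. On the unit sphere $S^n$
the eigenvalues of $D$ are
\begin{equation}\label{spectrum}
\pm\Big(\frac n2+j\Big),\quad j=0,1,2,\dots,\quad\text{each with multiplicity}
\quad 2^{\lfloor n/2\rfloor}\binom{j+n-1}{j}.
\end{equation}
(On $S^1$ we take the bounding spin structure.) We use the determinant of
\cite{BS} and \cite{Mo}.

\begin{definition}
Let $\zeta_{D^2}(s)=\sum|\lambda|^{-2s}$ and
$\eta_D(s)=\sum\operatorname{sign}(\lambda)|\lambda|^{-s}$, summed over the
eigenvalues and continued meromorphically. Then
\[
\det(D):=\exp\Big(i\varphi_D-\frac12\zeta_{D^2}'(0)\Big),\qquad
\varphi_D:=\frac\pi2\big(\zeta_{D^2}(0)-\eta_D(0)\big).
\]
\end{definition}

\begin{theorem}\label{main}
As $n\to\infty$,
\[
\log|\det(D,S^n)|=O(2^{-n/2})\quad\text{and}\quad\varphi_D=O(2^{-n/2}),
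\]
so that $\det(D,S^n)\to1$. Moreover, for every $n\geq1$,
\[
\begin{array}{lll}
|\det(D,S^n)|<1,&\varphi_D>0&\text{if }n\equiv0\pmod4,\\
|\det(D,S^n)|>1,&\varphi_D=0&\text{if }n\equiv1\pmod4,\\
|\det(D,S^n)|>1,&\varphi_D<0&\text{if }n\equiv2\pmod4,\\
|\det(D,S^n)|<1,&\varphi_D=0&\text{if }n\equiv3\pmod4.
\end{array}
\]
\end{theorem}

\begin{remark}
This is Theorem 1 of \cite{Mo}, with the rate $(3/4)^n$ improved to
$(1/\sqrt2)^n$.
\end{remark}

\begin{proof}
Put $Z_n(s)=\sum|\lambda|^{-s}=\zeta_{D^2}(s/2)$ and
$c_n=2^{-\lceil n/2\rceil}$. The spectrum is symmetric, so $\eta_D=0$ and
\[
\varphi_D=\frac\pi2Z_n(0),\qquad\log|\det(D,S^n)|=-Z_n'(0).
\]
By \eqref{spectrum} and the binomial series,
$\sum e^{-t|\lambda|}=2c_n/\sinh^n(t/2)$ for $t>0$. Hence
\begin{equation}\label{mellin}
\Gamma(s)Z_n(s)=2c_n\int_0^\infty\frac{t^{s-1}}{\sinh^n(t/2)}\,dt,
\qquad\re s>n.
\end{equation}

Take a real $s>n+1$ and let $f(z)=z^{s-1}/\sin^n(z/2)$, with the principal
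power. This function is continuous on the strip $0\leq\re z\leq\pi$, including
at $z=0$. It is holomorphic inside the strip and decays exponentially as
$|\im z|\to\infty$. By Cauchy's theorem its integrals along the two edges are
equal. On the edges,
\[
f(\pm it)=e^{\pm i\pi(s-n-1)/2}\frac{t^{s-1}}{\sinh^n(t/2)}\quad(t>0),\qquad
f(\pi+ix)=\frac{(\pi+ix)^{s-1}}{\cosh^n(x/2)}.
\]
The two exponentials add up to $2\sin\frac{\pi(s-n)}2$, so \eqref{mellin}
gives
\begin{equation}\label{key}
\Gamma(s)\,\sin\frac{\pi(s-n)}2\;Z_n(s)=J(s):=
c_n\int_\RM\frac{(\pi+ix)^{s-1}}{\cosh^n(x/2)}\,dx.
\end{equation}
Since $J$ is entire, \eqref{key} is the meromorphic continuation of $Z_n$.

Now expand at $s=0$. From $1/\Gamma(s)=s+\gamma s^2+O(s^3)$ we get
$J(s)/\Gamma(s)=A_ns+B_ns^2+O(s^3)$, with $A_n=J(0)$ and
$B_n=J'(0)+\gamma J(0)$. The imaginary parts of the integrands are odd in $x$.
Keeping the real parts of $1/z$ and $(\gamma+\log z)/z$ at $z=\pi+ix$, we find
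\begin{align}
A_n&=c_n\int_\RM\frac{\pi}{\pi^2+x^2}\,\frac{dx}{\cosh^n(x/2)},\label{A}\\
B_n&=c_n\int_\RM
\frac{\pi\big(\gamma+\log\sqrt{\pi^2+x^2}\,\big)+x\arctan(x/\pi)}{\pi^2+x^2}
\,\frac{dx}{\cosh^n(x/2)}.\label{B}
\end{align}
Both integrands are positive and do not increase with $n$. Thus $A_n$ and
$B_n$ are positive and $O(c_n)=O(2^{-n/2})$.

Finally, the sine in \eqref{key} is $(-1)^k\frac\pi2s+O(s^3)$ if $n=2k$, and
$(-1)^{k+1}+O(s^2)$ if $n=2k+1$. Dividing by it yields
\begin{equation}\label{values}
\begin{array}{lll}
\log|\det(D,S^n)|=(-1)^{k+1}\frac2\pi B_n,&\varphi_D=(-1)^kA_n
&\text{if }n=2k,\\[4pt]
\log|\det(D,S^n)|=(-1)^kA_n,&\varphi_D=0&\text{if }n=2k+1,
\end{array}
\end{equation}
and all the assertions follow.
\end{proof}

The same formulas show the exact size of the quantities in \eqref{values}. The
first relation below agrees with \cite[(2.11)]{GK}.

\begin{corollary}
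As $n\to\infty$,
\[
A_n\sim2^{-\lceil n/2\rceil}\sqrt{\frac8{\pi n}},\qquad
B_n\sim(\gamma+\log\pi)A_n.
\]
\end{corollary}

\begin{proof}
Substitute $x=y/\sqrt n$ in \eqref{A} and \eqref{B}. The factor
$\cosh^{-n}(y/(2\sqrt n))$ is at most $(1+y^2/8)^{-1}$ and tends to
$e^{-y^2/8}$, whose integral is $\sqrt{8\pi}$. The other factors are bounded
and tend to $1/\pi$ and $(\gamma+\log\pi)/\pi$ respectively. Dominated
convergence gives the result.
\end{proof}

\section{Sphere determinants of Laplace operators}
\label{sec:Laplace}

Let $n\geq3$, $\rho=\frac{n-1}2$ and $L_\alpha=\Delta+\rho^2-\alpha^2$. Then
$L_{1/2}$ is the Yamabe operator $Y$, and $L_\rho=\Delta$. The eigenvalues of
$L_\alpha$ are $\mu_k^2-\alpha^2$, $k\geq0$, where $\mu_k=k+\rho$, with
multiplicities $m_k=\binom{n+k}n-\binom{n+k-2}n$. By the binomial series,
\[
\theta(t):=\sum_{k\geq0}m_ke^{-t\mu_k}=\frac{2\cosh(t/2)}{(2\sinh(t/2))^n}.
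\]
As usual $\det=\exp(-\zeta'(0))$, with the eigenvalue $0$ omitted.

\begin{theorem}\label{scalar}
We have $\zeta_Y'(0)=O(2^{-n})$, so that $\det(Y,S^n)\to1$. For odd $n$,
\begin{equation}\label{laplace}
\zeta_\Delta'(0)=\log n-\log\log n-\gamma+O\Big(\frac1{\log n}\Big),
\end{equation}
so that $\det(\Delta,S^{2k+1})\to0$.
\end{theorem}

\begin{remark}
Both limits and the estimate for $Y$ are in Theorem 2 of \cite{Mo}. That
theorem also states $\zeta_\Delta'(0)=\log n+O(\log\log n/\log n)$, which is
incompatible with \eqref{laplace} and should be replaced by it. The question
of the precise asymptotics is also raised in \cite{CF}.
\end{remark}

\begin{proof}
We first recall Dowker's reduction to linear factors \cite{Dow1}. For
$0\leq\alpha<\rho$ let
\[
\xi_\alpha(s)=\sum_km_k\big((\mu_k-\alpha)^{-s}+(\mu_k+\alpha)^{-s}\big)
=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\,2\cosh(\alpha t)\,\theta(t)\,dt,
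\]
and let $b(s)=\sum_km_k\mu_k^{-s}$. Expanding in powers of $\alpha$, with
$(s)_j$ the rising factorial,
\[
\zeta_{L_\alpha}(s)-\frac12\xi_\alpha(2s)=\sum_{j\geq1}
\Big[\frac{(s)_j}{j!}-\frac{(2s)_{2j}}{(2j)!}\Big]\alpha^{2j}\,b(2s+2j).
\]
The bracket is $-2h_js^2+O(s^3)$, where
$h_j=\frac1j\big(1+\frac13+\dots+\frac1{2j-1}\big)\leq1$. The function $b$ has
at most a simple pole at $2j$, with residue $\theta_j/(2j-1)!$, where
$\theta_j$ is the coefficient of $t^{-2j}$ in the Laurent series of $\theta$
at $0$. Hence
\begin{equation}\label{anomaly}
\zeta_{L_\alpha}'(0)=\xi_\alpha'(0)-\sum_{1\leq j\leq n/2}
\frac{h_j\,\alpha^{2j}\,\theta_j}{(2j-1)!}.
\end{equation}

\emph{The Yamabe operator.} We have
$2\cosh(t/2)\theta(t)=4(2\sinh\frac t2)^{-n}+(2\sinh\frac t2)^{2-n}$, so
\eqref{mellin} gives $\xi_{1/2}=2^{-\lfloor n/2\rfloor}(2Z_n+Z_{n-2})$. Thus
$\xi_{1/2}'(0)=O(2^{-n})$ by Theorem \ref{main}. On the circle $|t|=\pi$,
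Euler's product for the sine shows that $|\sinh(t/2)|\geq\sin(\pi/2)=1$.
Cauchy's estimate then gives $|\theta_j|\leq2^{1-n}\cosh(\pi/2)\,\pi^{2j}$, so
the sum in \eqref{anomaly} is $O(2^{-n})$ as well.

\emph{The Laplacian.} Let $n$ be odd. Then $\rho$ is an integer, and all
$\theta_j$ vanish because $\theta$ is an odd function. Put $\alpha=\rho-u$
with $0<u\leq\frac12$. Once the term $k=0$ is removed from $\zeta_{L_\alpha}$,
the expansion in powers of $\alpha$ converges for $|\alpha|<\rho+1$, so its
derivative at $s=0$ is continuous at $\alpha=\rho$. By \eqref{anomaly},
\begin{equation}\label{zeromode}
\zeta_\Delta'(0)=\lim_{u\to0}\Big(\xi_\alpha'(0)+\log\big(u(n-1-u)\big)\Big).
\end{equation}
The function $f(z)\cos(\alpha z)\cos(z/2)$ still decays exponentially in the
strip, so the contour shift behind \eqref{key} gives
\[
\Gamma(s)\sin\frac{\pi(s-n)}2\;\xi_\alpha(s)=
\int_\RM z^{s-1}\,\frac{2\cos(\alpha z)\cos(z/2)}{(2\cosh(x/2))^n}\,dx,
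\qquad z=\pi+ix.
\]
Letting $s\to0$ and taking real parts, we obtain
\begin{equation}\label{xi}
\xi_\alpha'(0)=\int_0^\infty
\frac{x\cos(\pi u)-\pi\sin(\pi u)\tanh(\alpha x)}{\pi^2+x^2}\,
e^{-ux}F(x)\,dx,
\end{equation}
where $F(x)=(1+e^{-2\alpha x})(1-e^{-x})(1+e^{-x})^{-n}\geq0$. Since
$2\alpha\geq1$, Bernoulli's inequality gives
\[
1-2ne^{-x}\leq(1-e^{-x})^{n+1}\leq F(x)\leq(1+e^{-x})^{-n}
\leq\frac1{1+ne^{-x}}.
\]
So, with $\ell=\log n$, the function $F$ differs from the indicator function
of $[\ell,\infty)$ by at most $2e^{-|x-\ell|}$.

We simplify \eqref{xi} in three steps, all implied constants being absolute.
The term with $\sin(\pi u)$ is $O(u)$. Replacing $F$ by the indicator in the
other term costs $O(1/\ell)$, as one sees by splitting the integral at
$x=\ell/2$. Replacing $x/(\pi^2+x^2)$ by $1/x$ on $[\ell,\infty)$ costs
$O(1/\ell^2)$. Therefore
\[
\xi_\alpha'(0)=\cos(\pi u)\int_\ell^\infty e^{-ux}\,\frac{dx}x
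+O(u)+O(1/\ell).
\]
This exponential integral equals $-\gamma-\log(u\ell)+o(1)$ as $u\to0$. Now
\eqref{zeromode} gives
$\zeta_\Delta'(0)=\log(n-1)-\log\ell-\gamma+O(1/\ell)$, which is
\eqref{laplace}.
\end{proof}

\section{Determinants at unit volume}
\label{sec:rescaled}

For odd $n$ one has $\zeta_\Delta(0)=-1$, so multiplying the metric by a
constant multiplies $\det\Delta$ by the same constant. The constant that gives
unit volume is $\vol(S^n)^{-2/n}$, which is asymptotic to $n/(2\pi e)$ by
Stirling's formula. In place of the limit $1/(2\pi e)$ stated in \cite{Mo},
Theorem \ref{scalar} therefore gives a slow divergence.

\begin{corollary}
On round spheres of unit volume, as $n\to\infty$ through odd values,
\[
\det(\Delta,S^n_{\mathrm{rescaled}})\sim\frac{e^\gamma}{2\pi e}\,\log n.
\]
\end{corollary}

\end{document}
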